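\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{When Do Multi-state Epidemic Processes on Complex Networks Have a Positive Threshold?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meanfield theory predicts that endemic models with several disease stages lose their epidemic threshold exactly when the second moment of the degree diverges. We determine the correct criterion for the stochastic processes on random trees, for every finite-state model in which susceptibles are infected by neighbors and all other transitions are spontaneous. If some state is neither susceptible nor infectious, as in the SIRS model and the two-stage contact process, the threshold is positive if and only if $\langle\exp(k^\beta)\rangle$ is finite for some $\beta>0$. If there is no such state, it is positive if and only if $\langle\exp(ck)\rangle$ is finite for some $c>0$. Latency or temporary immunity therefore restores the threshold for stretched exponential degrees, but not for power-law or lognormal degrees. For models with such a state, the same criterion separates, on random networks with $n$ vertices, vanishing prevalence at small infection rates from survival for a time $e^{cn}$ at every infection rate.
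\end{abstract}

\section{Introduction}\label{sec:intro}

The number of contacts $k$ varies widely among individuals, and this heterogeneity favors the spread of infections. In degree-based meanfield theory, the threshold of the contact process (the SIS model) is $\langle k\rangle/\langle k^2\rangle$ \cite{PV}. Real diseases also have latent and immune stages. Masuda and Konno \cite{MK} asked how far the same scaling extends to multi-state models. They examined a series of models in the meanfield approximation and recovered the scaling for all of their single-pathogen endemic models, including the two-stage contact process and a superspreader model.

The stochastic contact process does not obey this prediction. Its threshold is zero on power-law networks even when $\langle k^2\rangle$ is finite \cite{CD}. Huang and Durrett \cite{HD} and Bhamidi, Nam, Nguyen and Sly \cite{BNNS} showed that its threshold on a random tree is positive exactly when the degree has an exponential moment. The reason is that a hub and its neighbors retain the infection for a time exponential in the degree.

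Less is known for multi-state models, which are generally not monotone. In the SIRS model, one long immune period of the center ends the infection on a star, so that stars survive only for a polynomial time \cite{FGKKP,LNY}. A positive threshold was accordingly predicted for $p_k\propto k^{-\gamma}$ with $\gamma>3$ \cite{FSP}. He, Dhara and Mukherjee \cite{HDM} disproved this prediction. They obtained survival for a time $\exp(n^{1-\delta})$, for all $\delta>0$, all $\gamma>2$ and all infection rates, by using stars whose leaves are again stars. Related structures appear in \cite{CSW,GKK}. Lam and Nguyen \cite{LN} obtained survival for a time $e^{cn}$ at all rates for a class of tails that includes $2<\gamma<3$, as well as strong survival on trees when the rates are large enough. In the other direction, comparison with the contact process gives extinction for exponential tails. We know of no extinction result for the SIRS model with heavier tails.

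In this paper, we find the necessary and sufficient condition for a positive threshold, for a whole class of multi-state models. Both directions are new for the SIRS model. In particular, we prove that waning immunity does restore a positive threshold on some networks on which the contact process has none. Section~\ref{sec:model} defines the models and states the results. Sections~\ref{sec:ext} and \ref{sec:surv} prove extinction and survival, respectively. Section~\ref{sec:nosilent} treats models without latent or immune states, and Sec.~\ref{sec:concl} summarizes the classification.

\section{Single-pathogen Endemic Models}\label{sec:model}

{\bf Model}

Each vertex takes one of $N$ states, and state 0 is susceptible. A vertex in state $i\ne0$ moves spontaneously to state $j$ at rate $q(i,j)$. It also contacts each neighbor at rate $\lambda w_i$, where $0\le w_i\le1$. A contacted vertex in state 0 jumps to a nonzero state drawn from a fixed distribution $\pi$. Other contacts have no effect, and state 0 has no spontaneous transitions. We assume that every nonzero state can be reached after an infection, that 0 can be reached from every state, and that some $w_i$ is positive.

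A nonzero state $i$ is \emph{infectious} if $w_i>0$ and \emph{silent} if $w_i=0$. The two-stage contact process \cite{Krone} and the SIRS, SEIS and SEIRS models have silent states. The contact process has none, and neither has the superspreader model of \cite{MK}, in which we vary the two positive infection rates in a fixed ratio. An \emph{episode} is the history of a vertex from an infection until its return to 0, including the contacts that it sends. The episodes of a vertex are independent and identically distributed. We fix an infectious state $y$.

We consider two kinds of networks. The first is the Galton--Watson tree with offspring number $D$. The process starts with the root in state $y$ and all other vertices in state 0. The threshold $\lambda_c$ is the infimum of the $\lambda$ for which the process has a positive probability of never reaching the all-susceptible configuration.

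The second is the configuration model, in which $n$ vertices have independent degrees with distribution $p_k$, conditioned on an even sum, and half-edges are paired uniformly. We assume $\langle k\rangle<\infty$ and $2\langle k\rangle<\langle k^2\rangle\le\infty$. The neighborhood of a random vertex converges to a tree whose root has offspring distribution $p_k$ and whose other vertices have $\P(D=k-1)=kp_k/\langle k\rangle$ \cite{vdH}. Probabilities include the randomness of the network unless we fix the network.

\medskip\noindent{\bf Results}

The decisive condition is
\begin{equation}\label{eq:cond}
\E\exp(D^\beta)<\infty\quad\text{for some }\beta>0.
\end{equation}
For the configuration model, it is equivalent to $\sum_kp_k\exp(k^\beta)<\infty$ for some $\beta>0$.

\begin{theorem}\label{thm:tree}
Consider a Galton--Watson tree with $1<\E D<\infty$.
\begin{itemize}
\item[(a)] If the model has a silent state and \eqref{eq:cond} holds, then $\lambda_c>0$.
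\item[(b)] If \eqref{eq:cond} fails, then $\lambda_c=0$. For every $\lambda>0$, with positive probability, the root is infectious at arbitrarily large times.
\item[(c)] If the model has no silent state, then $\lambda_c>0$ if and only if $\E e^{cD}<\infty$ for some $c>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:cm}
Consider the configuration model.
\begin{itemize}
\item[(a)] If the model has a silent state and \eqref{eq:cond} holds, there are $\lambda_0,C>0$ with the following property. For $\lambda\le\lambda_0$ and $t>0$, both of the following have upper limit at most $C/t^2$ as $n\to\infty$: the probability that an outbreak started from one random vertex lasts until time $t$, and the expected fraction of nonsusceptible vertices at time $t$, for arbitrary initial configurations.
\item[(b)] If \eqref{eq:cond} fails, then for every $\lambda>0$ there is $c>0$ with the following property. If all vertices start in state $y$, the infection lasts until time $e^{cn}$ with probability tending to 1. If one random vertex starts in state $y$, it does so with probability at least $c$ for large $n$, whatever the other initial states are.
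\end{itemize}
\end{theorem}

\section{Silent States and Stretched Exponential Tails}\label{sec:ext}

We prove Theorems~\ref{thm:tree}(a) and \ref{thm:cm}(a). As in \cite{BNNS}, we use a recursion over subtrees in which the parent of a subtree is a permanent source of infection. The recursion of \cite{BNNS} loses a constant factor for each child, which requires an exponential moment. We show that a silent period of length $L$ at the parent reduces this loss to $1+O(L^{1-\nu})$ if we track the $\nu$th moment of the survival time.

In this section, $z$ is a fixed silent state, $\lambda\le1/2$ and $a=2\lambda$. The constants $c$ and $C$ may change from line to line. They depend on the model, but not on $\lambda$ or the network.

\subsection{A Monotone Upper Bound}\label{sub:upper}

{\bf Model}

The difficulty is that the times at which a vertex is silent depend on when its neighbors infect it. We remove this dependence by deciding in advance that some episodes are harmless.

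Consider a vertex with $k$ neighbors and put $\eta=1/k$. The root is given an extra, fictitious neighbor as its parent. Call an episode \emph{mute} if it reaches $z$ within time $\eta$ without having sent a contact, and an independent fair coin shows heads. Since $z$ can be reached in at most $N$ jumps and the total contact rate is at most $k$, the probability $\theta$ of a mute episode satisfies
\begin{equation}\label{eq:theta}
ck^{-N}\le\theta\le1/2.
\end{equation}

A mute episode consists of an \emph{initial segment}, which lasts at most $\eta$, sends no contact and ends in $z$, followed by the ordinary dynamics from $z$. Conditioning an episode not to be mute is a Doob transform with
\[
h=\P(\text{not mute}\mid\text{history of the episode})\in[1/2,1].
\]
It multiplies the rate of each transition or contact by the ratio of the values of $h$ after and before that event. This ratio lies in $[1/2,2]$.

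We can therefore build the process from the following independent Poisson \emph{marks}. Each directed edge carries \emph{arrows} at rate $a$. Each vertex carries \emph{rings} of type $(i,j)$ at rate $2q(i,j)$. Every mark has a uniform label in $[0,1]$, and it is acted upon if its label is at most the currently required rate divided by the rate of the marks. Initial segments and entry states are drawn from additional independent randomness, and rings are ignored during initial segments. Episodes in progress at time 0 use the ordinary rates. A ring of type $(i,j)$ with label at most $1/4$ is called \emph{strong}. Outside initial segments, it always moves a vertex from $i$ to $j$.

Finally, each ring is \emph{flagged} independently with probability $\theta$. A new episode is mute if and only if the latest ring at its vertex is flagged; an extra coin is used if there has been no ring. Every episode ends at a ring. Hence no flag is used twice, and a flag has no influence before it is used. The construction thus has the correct law.

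\medskip\noindent{\bf Analysis}

For $A=\{0\}$ or $A=\{0,z\}$, list the states outside $A$ in order of decreasing distance to $A$ in the transition diagram. For each of them, fix a transition that takes it one step closer. An \emph{$A$-sequence} consists of strong rings of these types in this order. It moves every state into $A$. We use two patterns of rings at a vertex $v$.
\begin{itemize}
\item The interval $[s,s+2\eta]$ is a \emph{reset} if the rings in its second half are exactly a $\{0\}$-sequence. An episode in progress at time $s$ has finished any initial segment by time $s+\eta$, so it is over by time $s+2\eta$.
\item For $x\ge s$, the interval $[s-1,x]$ is a \emph{block} if the rings in $[s-1,s]$ are exactly a $\{0,z\}$-sequence, all of them are flagged, and there is no ring in $(s,x]$. Then $v$ sends no contact during $[s,x]$. Indeed, by time $s$, an episode begun before the first of these rings has ended, is in $z$, or is in its initial segment. Episodes begun later are mute, and no ring leads out of $z$.
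\end{itemize}

A \emph{path} on $[s,t]$ is a right-continuous walk on the network, with finitely many jumps, each along an arrow. It may not stay at a vertex throughout a reset contained in $[s,t]$. It may not leave a vertex at the final time of a block contained in $[s,t]$. Paths on $[s,t]$ depend only on the marks in $[s,t]$, and the restriction of a path to a subinterval is a path. Tracing the chain of infections backward gives the following.

\begin{lemma}\label{lem:path}
If $v$ is not susceptible at time $t$, there is a path on $[0,t]$ from an initially nonsusceptible vertex to $v$.
\end{lemma}

\subsection{Recursion over Subtrees}\label{sub:rec}

{\bf Model}

Fix a tree, and let $T$ be the subtree below a vertex $v$, truncated at a finite depth. The marks are still defined with the untruncated degrees. Each arrow from the parent of $v$ to $v$ is a \emph{source}. If a source occurs at time $s$, let $e(s)$ be the supremum of the final times of paths inside $T$ that start from $v$ at time $s$. We call $T$ \emph{busy} on the union of the intervals $[s,e(s))$, and \emph{idle} otherwise.

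By the strong Markov property, idle and busy periods alternate independently. Idle periods are exponential with rate $a$. Busy periods have the law of $\tau$, the first idle time when an extra source is placed at time 0.

Suppose $\E\tau<\infty$ and start $T$ idle. The wait from time $t$ until an idle time is stochastically increasing in $t$, because adding earlier sources can only enlarge the busy set. It is therefore dominated by its limit $\xi$. By the renewal-reward theorem,
\begin{equation}\label{eq:xi}
\P(\xi>x)=\frac{a\E(\tau-x)^+}{1+a\E\tau},\qquad
\E\xi^{\nu-1}=\frac{a\E\tau^\nu}{\nu(1+a\E\tau)}.
\end{equation}

Let $v$ have $k$ neighbors, and denote the subtrees of its children by $T_1,\dots,T_k$. Here we pad the list with empty subtrees, which are always idle and have $\tau_i=0$. The sources of $T_i$ are all the arrows from $v$ to its root, regardless of what happens at $v$. Let $\omega_i$ consist of these arrows and the marks inside $T_i$. Let $\omega_0$ consist of the rings at $v$ and the remaining arrows into and out of $v$. The families $\omega_0,\dots,\omega_k$ are independent.

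\medskip\noindent{\bf Analysis}

\begin{lemma}\label{lem:rec}
Fix an integer $\nu\ge2$. Put $L=k^{1/\nu}$, $V=\E\tau^\nu$ and $V_i=\E\tau_i^\nu$. There is a constant $C_\nu$ such that
\begin{equation}\label{eq:rec}
V\le e^{C_\nu L}\sum_{i=1}^k(1+aV_i)\prod_{l\ne i}\bigl(1+2^\nu aV_lL^{1-\nu}\bigr).
\end{equation}
The same holds when all paths are run backward in time.
\end{lemma}

\begin{proof}
We may assume that all $V_i$ are finite. Constants in this proof may depend on $\nu$. Number the children so that $r=\|\xi_1\|_{\nu-1}$ is the largest of the norms $\|\xi_i\|_{\nu-1}$.

\emph{Step 1: clearing the tree.} We say that there is a \emph{barrier} at time $s$ if
\begin{itemize}
\item $[s-1,s+L]$ is a block of $v$;
\item $[s+L,s+L+2\eta]$ is a reset of $v$, during which no arrow leaves $v$;
\item there is no arrow between $v$ and its parent during $I_s=[s-2,s+L+2]$.
\end{itemize}
By \eqref{eq:theta}, a barrier has probability at least $ck^{-N(N+1)}e^{-CL}$, which is at least $g:=e^{-C'L}$ for a constant $C'$. If there is a barrier, a path that spans $I_s$ cannot be at $v$ during $[s,s+L]$, because it could neither leave $v$ before the end of the reset nor stay.

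An \emph{attempt} at $s$ \emph{succeeds} if there is a barrier and every $T_i$ is idle at some time in $[s,s+L]$. In that case, no path in $T$ that starts from $v$ at a time in $[0,s-2]$ spans $I_s$. Such a path would spend $[s,s+L]$ in a single $T_i$, which it entered through a source, and $T_i$ would be busy throughout $[s,s+L]$. Since $T$ has no source in $I_s$, every busy period of $T$ that starts by time $s-2$ ends by time $s+L+2$.

Whether $T_i$ is idle at some time in $[s,s+L]$ is determined by $\omega_i$ up to time $s+L$. The barrier involves $\omega_i$, $i\ge1$, only after that time. These events are therefore independent. Put
\[
\alpha=g\prod_{l\ne1}\P(\xi_l\le L).
\]

\emph{Step 2: the first moment.} Let $R_0=0$. Given $R_j$, discard all earlier sources of $T$, place an extra source at $R_j$, and let $R_{j+1}$ be the end of the resulting busy period. The subtrees $T_i$ are not restarted. Then $(R_j)$ is a renewal process whose increments have the law of $\tau$. Make attempts in consecutive intervals $I_s$ of length $L+4$. Each succeeds with probability at least $\alpha\P(\xi_1\le L)\ge\alpha/(1+a\E\tau_1)$, and each success forces a renewal in its interval. The elementary renewal theorem gives
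\begin{equation}\label{eq:first}
\E\tau\le(L+4)(1+a\E\tau_1)/\alpha.
\end{equation}

\emph{Step 3: higher moments.} Fix $t$. We now time the attempts by the slowest child. Put $t_0=t$. Given $t_j$, let $s$ be the first idle time of $T_1$ at or after $t_j+2$, and make an attempt at $s$. Let $s_i$ be the first idle time of $T_i$ at or after $s+L+2$, and put $t_{j+1}=\max_is_i$.

Let $\mathcal G_0$ be trivial. Let $\mathcal G_{j+1}$ record each $\omega_i$, $i\ge1$, up to time $s_i$ only, and $\omega_0$ up to time $t_{j+1}$. It determines the outcome of the attempt. Given $\mathcal G_{j+1}$, the unrecorded marks are independent Poisson processes, and each $T_i$ starts afresh, idle, at time $s_i$. To see this, apply the strong Markov property first to $\omega_1$, and then to each of the other families, which are independent of $s$.

Conditionally on $\mathcal G_j$, the attempt thus succeeds with probability at least $\alpha$, since $T_1$ is idle at $s$ by construction. Moreover, each of the $k+1$ waits for an idle time is conditionally dominated by the corresponding $\xi_i$. The conditional $(\nu-1)$-norm of $t_{j+1}-t_j$ is therefore at most $M=L+4+(k+1)r$.

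The wait from $t$ until the next renewal of $(R_j)$ is at most the sum of the $t_{j+1}-t_j$ up to and including the first success. By Minkowski's inequality, its $(\nu-1)$-norm is at most
\[
M\sum_{j\ge0}(1-\alpha)^{j/(\nu-1)}\le\nu M/\alpha,
\]
uniformly in $t$. The long-run time average of the $(\nu-1)$th power of this wait is $V/(\nu\E\tau)$. Fatou's lemma and \eqref{eq:first} now give
\begin{equation}\label{eq:high}
V\le\nu\E\tau\,(\nu M/\alpha)^{\nu-1}
\le Ck^\nu\alpha^{-\nu}(1+a\E\tau_1)(1+r^{\nu-1})
\le 2Ck^\nu\alpha^{-\nu}(1+aV_1).
\end{equation}
The last inequality uses \eqref{eq:xi}, $\E\tau_1\le1+V_1$ and $a\le1$.

\emph{Step 4: the gain from the silent period.} Put $x=aV_lL^{1-\nu}$ and $u=aL\,\P(\tau_l>L)$. By \eqref{eq:xi},
\[
\frac1{\P(\xi_l\le L)}=1+\frac{a\E(\tau_l-L)^+}{1+a\E\min(\tau_l,L)}
\le1+\frac{a\E[\tau_l;\tau_l>L]}{1+u}.
\]
The last numerator is at most $x$. By H\"older's inequality, it is also at most $x^{1/\nu}u^{1-1/\nu}\le x^{1/\nu}(1+u)$. Hence
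\[
\P(\xi_l\le L)^{-\nu}\le\bigl(1+\min(x,x^{1/\nu})\bigr)^\nu\le1+2^\nu x.
\]
Inserting this into \eqref{eq:high} bounds $V$ by the term $i=1$ of \eqref{eq:rec}.

\emph{Backward paths.} Reverse time and the direction of all arrows, and define sources, busy periods and the $\omega_i$ in the reversed picture. The marks have the same rates. Reversed paths still depend only on the marks in their time span and are closed under restriction. Use the mirror image of a barrier on $I_s$. It has the same probability, and it still excludes a visit to $v$ during $[s,s+L]$ by any path spanning $I_s$. The arrows that it forbids now all belong to $\omega_0$. Steps 1--4 therefore apply unchanged.
\end{proof}

The right-hand side of \eqref{eq:rec} is linear in each $V_i$, so we can average it over the tree. Choose $\nu\ge2$ with $1/\nu<\beta$. Let $\overline V_\ell$ be the average of $V$ over Galton--Watson trees truncated at depth $\ell$, with $\overline V_{-1}=0$. Suppose that $a\overline V_{\ell-1}\le1$. Since $kL^{1-\nu}=L$ and $k=D+1$,
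\begin{equation}\label{eq:B}
\overline V_\ell\le B:=\E\Bigl[2(D+1)\exp\bigl((C_\nu+2^\nu)(D+1)^{1/\nu}\bigr)\Bigr].
\end{equation}
The constant $B$ is finite by \eqref{eq:cond} and does not depend on $\lambda$. By induction, $\overline V_\ell\le B$ for all $\ell$ whenever $\lambda\le\lambda_0:=1/(2B)$.

The expected number of vertices that can be reached from the root along arrows within time $t$, forward or backward, is at most $\sum_\ell(at\,\E D)^\ell/\ell!<\infty$. In particular, the process does not explode. Every path lies in some truncation, so Lemma~\ref{lem:path} and Markov's inequality show that the outbreak lasts until time $t$ with probability at most $Bt^{-\nu}$. This proves Theorem~\ref{thm:tree}(a).

For the local limit of the configuration model, one more application of \eqref{eq:rec} at the root gives a bound $C/t^2$. It holds both for the probability of a path on $[0,t]$ that starts at the root and for the probability of one that ends there. For fixed $t$, these paths stay within distance $\ell$ of the root, except on an event whose probability vanishes as $\ell\to\infty$. Local convergence therefore transfers both bounds to a random vertex of the finite network. Neither event involves the initial configuration, so Lemma~\ref{lem:path} proves Theorem~\ref{thm:cm}(a).

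\section{Tails Heavier than Every Stretched Exponential}\label{sec:surv}

We now assume that \eqref{eq:cond} fails and fix $\lambda>0$. Constants in this section may depend on $\lambda$ and on the distribution of $D$. The two-level stars of \cite{HDM,CSW} require a hub to have many neighbors of polynomially large degree, which is too costly for general tails. We replace these neighbors by trees of bounded degree and logarithmic size.

\subsection{A Monotone Lower Bound}\label{sub:lower}

{\bf Model}

Monotone lower bounds were used for particular models in \cite{CSW,LN}. The following version covers our whole class. Construct the process from rings of type $(i,j)$ at rate $q(i,j)$ and arrows at rate $\lambda$. An arrow is a contact if its uniform label is at most the current $w_i$ of the sender. Each ring carries an independent state drawn from $\pi$. A newly infected vertex enters the state carried by its latest ring, or a freshly drawn state if there has been no ring. As before, none of these states is used twice.

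Let $A$ be the set of states from which $y$ can be reached, and fix $e\in A$ with $\pi(e)>0$. A \emph{sweep} is a fixed sequence of rings, all carrying $e$, with one ring for each state other than $0$ and $y$. The ring moves its state one step closer to $y$ if the state is in $A$, and one step closer to 0 otherwise. Within each of these two classes, the rings are ordered by decreasing distance.

For integer $t$, call the site $(v,t)$ \emph{open} if the rings at $v$ in $[t,t+1]$ are exactly one sweep in the first third and one in the last third. Call the bond $(u,v,t)$ \emph{open} if there is an arrow from $u$ to $v$ in the middle third with label at most $w_y$. These events are independent. After thinning, they all have the same probability $\sigma>0$, which does not depend on the degrees.

An \emph{open path} is a sequence $v_{t_0},\dots,v_{t_1}$ of successively equal or adjacent vertices. The step at time $t$ requires $(v_t,t)$ and $(v_{t+1},t)$ to be open, and also the bond $(v_t,v_{t+1},t)$ if the two vertices differ.

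\medskip\noindent{\bf Analysis}

If $u$ is in state $y$ at time $t$ and $(u,t)$ is open, then $u$ stays in $y$ during $[t,t+1]$. If $(v,t)$ is open, the first sweep leaves $v$ in $A\cup\{0\}$, whatever its neighbors do. A contact in the middle third then ensures that $v$ is in $A$, and the second sweep takes it to $y$. Hence \emph{state $y$ propagates along every open path, regardless of the rest of the network}.

It remains to study this percolation model. We also use it with parameters $\rho<\sigma$. The union of two independent layers with parameters $\rho$ and $\delta$ is dominated by a configuration with parameter $\rho+\delta$.

\subsection{Reservoirs of Infection}\label{sub:res}

{\bf Model}

A \emph{crossing} of a time interval in a graph $H$ is an open path in $H$ that spans the interval. We call $H$ \emph{$(\rho,\Theta)$-stable} if, at parameter $\rho$, the probability that $[0,t]$ has no crossing is at most $t/\Theta$ for every integer $t\ge1$.

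Let $B_0$ be a star with $K\ge2$ leaves, rooted at its center. Let $B_{h+1}$ consist of a root joined to the roots of two copies of $B_h$.

\medskip\noindent{\bf Analysis}

We join crossings by sprinkling. Suppose that two first-layer crossings overlap during a time $b=J\Delta$ and are always within distance $\Delta$ of each other, even when compared at different times. Divide the overlap into $J$ pieces of length $\Delta$. In each piece, prescribe a walk from the initial position of the first crossing to the final position of the second. It is open in a second layer of parameter $\delta$ with probability at least $\delta^{3\Delta}$, independently for different pieces. Hence
\begin{equation}\label{eq:join}
\P(\text{the crossings are not joined}\mid\text{first layer})\le\exp(-J\delta^{3\Delta}).
\end{equation}

\begin{lemma}\label{lem:merge}
Let $H'$ have diameter at most $\Delta$ and contain $M$ disjoint copies of $H$. Put $b=J\Delta$, and let $f$ be the probability that $[0,2b]$ has no crossing in $H$ at parameter $\rho$. Then $H'$ is $(\rho+\delta,\Theta')$-stable with
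\[
1/\Theta'=f^M+\exp(-J\delta^{3\Delta}).
\]
\end{lemma}

\begin{proof}
Each of the intervals $[ib,(i+2)b]$, $0\le i<t$, has a first-layer crossing in some copy of $H$, except with probability $f^M$. Join consecutive crossings on their overlap by \eqref{eq:join}, and take a union bound. The result spans $[0,t]$.
\end{proof}

\begin{lemma}\label{lem:binary}
If $K$ is large enough, $B_h$ is $(\sigma/2,\exp(2^h))$-stable for every $h\ge0$.
\end{lemma}

\begin{proof}
Put $\rho_h=(\sigma/2)(1-2^{-h-1})$ and $x_h=2^h+G(h+3)^2$, where $G\ge1$ is chosen below. We show that $B_h$ is $(\rho_h,e^{x_h})$-stable.

For the induction step, apply Lemma~\ref{lem:merge} with $M=2$, $\Delta=2h+4$, $\delta=\sigma2^{-h-3}$ and $J=\lceil\delta^{-3\Delta}(x_{h+1}+1)\rceil$. The second term of $1/\Theta'$ is at most $e^{-x_{h+1}}/2$. The first term is at most $(2b)^2e^{-2x_h}$. We have
\[
2x_h-x_{h+1}=G(h^2+4h+2),\qquad \log(8b^2)\le C(h+1)^2+2\log G,
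\]
where $C$ depends only on $\sigma$. For large $G$, the first term is thus also at most $e^{-x_{h+1}}/2$, for all $h$.

For $h=0$, apply Lemma~\ref{lem:merge} to the $K$ leaves, with $\rho=\delta=\sigma/8$ and $\Delta=2$. Here $f=1-\rho^{2b}<1$. Taking first $J$ and then $K$ large gives $\Theta'\ge e^{x_0}$.
\end{proof}

Since $D$ is unbounded, a Galton--Watson tree contains $B_h$ at its root with probability at least $\P(D\ge K)^{2^{h+1}}\ge\exp(-C_12^h)$, for some $C_1\ge1$. Given a large $m$, choose $h$ with $\frac14\log m<C_12^h\le\frac12\log m$, and put $\kappa=1/(4C_1)$. Then $B_h$ occurs with probability at least $m^{-1/2}$ and is $(\sigma/2,m^\kappa)$-stable. The exponent $\kappa$ may be small, but it does not depend on $m$.

A \emph{reservoir} is a root joined to the roots of $\lfloor m^{1/3}\rfloor$ copies of $B_h$. Its diameter is $\Delta=2h+4=O(\log\log m)$. Apply Lemma~\ref{lem:merge} with $\delta=\sigma/4$ and $J=\lceil m^{\kappa/2}\rceil$. For large $m$, we have $f\le2J\Delta/m^\kappa\le1/2$ and $J\delta^{3\Delta}\ge2m^{\kappa/3}$. Therefore,
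\begin{equation}\label{eq:res}
\text{a reservoir is }\bigl(3\sigma/4,\exp(m^{\kappa/3})\bigr)\text{-stable}.
\end{equation}

\subsection{Chains of Reservoirs}\label{sub:chain}

{\bf Model}

Put $\ell=\lceil m^{\kappa/4}\rceil$. A \emph{chain} is a sequence of disjoint reservoirs $H_0,H_1,\dots$ in which consecutive roots are linked by routes of length $\ell$. The interiors of these routes are disjoint from each other and from the reservoirs.

We use standard consequences of the contour argument for oriented percolation \cite{Du,DS}, extended to finite-range dependence by \cite{LSS}. Consider the sites $(j,i)$ with $0\le j\le M$, $i\ge0$ and $i+j$ even, and the bonds $(j,i)\to(j\pm1,i+1)$. Suppose that the bonds have a fixed range of dependence and are open with probability sufficiently close to 1. Then the following hold for some $c>0$.
\begin{itemize}
\item[(P1)] If $M=\infty$, the origin is connected to infinitely many sites $(0,i)$ with positive probability.
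\item[(P2)] If $M$ is finite and large, the origin is connected to height $e^{cM}$ with probability at least $c$. Some site of height 0 is so connected with probability tending to 1 as $M\to\infty$.
\end{itemize}

\noindent{\bf Analysis}

\emph{Survival on a chain.} For large $m$, any two vertices of consecutive reservoirs are within distance $2\ell$. Put $J=\lceil m(\sigma/4)^{-6\ell}\rceil$ and $b=2\ell J=\exp(O(m^{\kappa/4}))$. Use layers with parameters $3\sigma/4$ and $\sigma/4$.

Assign to $(j,i)$ the first, in a fixed ordering, of the first-layer crossings of $[ib,(i+2)b]$ in $H_j$, if there is one. Declare $(j,i)\to(j\pm1,i+1)$ open if both crossings exist and are joined during $[(i+1)b,(i+2)b]$ by a second-layer path within the two reservoirs and their link. The range of dependence is bounded independently of $m$. By \eqref{eq:join} and \eqref{eq:res}, a bond is closed with probability at most
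\[
4b\exp(-m^{\kappa/3})+e^{-m}\to0\qquad(m\to\infty).
\]
Each crossing is entered in its first half and left in its second half, so a sequence of open bonds yields an open path. Thus (P1) and (P2) apply for large $m$.

If all vertices start in state $y$, the infection lasts for a time $e^{cM}$ on a chain of length $M$, with probability tending to 1. If only the root of $H_0$ is known to start in $y$, begin the construction at time $\Delta$. The root is connected to the crossing assigned to the origin with conditional probability at least $\sigma^{3\Delta}$. The infection then lasts for a time $e^{cM}$ with probability bounded below.

On an infinite chain, with positive probability, $H_0$ contains a vertex in state $y$ at infinitely many integer times. On each such occasion, the root is in state $y$ after $\Delta$ more steps with conditional probability at least $\sigma^{3\Delta}$. By the conditional Borel--Cantelli lemma, the root is then infectious at arbitrarily large times.

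\emph{Chains in the tree.} Because \eqref{eq:cond} fails, there are arbitrarily large $m$ with
\begin{equation}\label{eq:m}
\P(D\ge m)\ge\exp(-m^{\kappa/5}).
\end{equation}
For a vertex with at least $m$ children, fix three disjoint groups of $\lfloor m/3\rfloor$ children. Call the vertex a \emph{hub} if at least $\lfloor m^{1/3}\rfloor$ children in the first group carry a copy of $B_h$. Given $D\ge m$, this has probability tending to 1, since each child does so with probability at least $m^{-1/2}$. A hub is the root of a reservoir.

The other two groups are the \emph{ports} of the hub. To \emph{open} a port, reveal its descendants up to distance $\ell$ from the hub, and test those at distance $\ell$ until a hub is found. The ports of the new hub remain unexplored.

Since $1<\E D\le\infty$, there are $\mu>1$ and $c>0$ such that generation $j$ of a Galton--Watson tree has at least $\mu^j$ members with probability at least $c$, for all large $j$. A port thus has at least $\mu^{\ell-1}$ descendants to test, with probability tending to 1. By \eqref{eq:m}, $\mu^{\ell-1}\P(D\ge m)\to\infty$. We can therefore fix $m$ so large that all the preceding estimates hold and an opening finds a hub with probability at least $0.95$.

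The root is a hub with positive probability. The hubs found by opening ports then form a supercritical branching process, and an infinite line of descent is a chain. This proves Theorem~\ref{thm:tree}(b).

\emph{Chains in the configuration model.} We perform the same openings by pairing half-edges one at a time. Choose $Q$ so that, in the tree, an opening succeeds after revealing at most $Q$ edges with probability at least $0.94$. Enlarge $Q$ so that the test for a hub, given at least $m$ children, also succeeds within $Q$ edges with probability at least $0.94$. Stop an opening and count it as a failure if it needs more than $Q$ pairings or meets a vertex discovered earlier. In the latter case it may spoil one other port, which we discard. A failure thus loses at most two ports.

Since $\langle k\rangle<\infty$, for small $\epsilon>0$ any $2\epsilon n$ vertices carry an arbitrarily small fraction of the half-edges, with probability tending to 1. We can therefore choose $\epsilon$ so that each of the first $\epsilon n$ pairings, given the past, agrees with a step of the tree exploration up to total variation distance $0.01/Q$. Each opening then succeeds with conditional probability at least $0.9$.

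Start from a random vertex, which is a hub with probability bounded below. Search depth first, as in \cite{AKS}. Open an available port of the last hub of the current chain, and append the new hub on success. If the last hub has no available port, delete it. Each port of a deleted hub either is lost or leads to another deleted hub, so there are no more deleted hubs than lost ports. After $S$ successes and $F$ failures, the chain therefore contains at least $1+S-2F$ hubs.

The quantity $S-2F$ dominates a random walk with bounded steps and mean increment $0.7$. With probability bounded below, this walk is at least $j/2$ after $j$ steps for all $j\le\epsilon n/(2Q)$. We then obtain a chain of length at least $\epsilon n/(4Q)$ that starts at the chosen vertex. This proves the second assertion of Theorem~\ref{thm:cm}(b).

For the first assertion, abandon the search as soon as the walk falls below $j/2$, and restart from a random undiscovered vertex, up to $\log n$ times. A search is abandoned after more than $\sqrt n$ openings with probability at most $e^{-c\sqrt n}$. With probability tending to 1, the abandoned searches thus use $o(n)$ pairings in total, and one search produces a chain of length at least $\epsilon n/(4Q)$. This completes the proof of Theorem~\ref{thm:cm}.

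\section{Models without Silent States}\label{sec:nosilent}

{\bf Model}

Suppose that $w_i>0$ for every $i\ne0$. We prove Theorem~\ref{thm:tree}(c), which extends the criterion of \cite{HD,BNNS} from the contact process to these models.

\medskip\noindent{\bf Analysis}

The set of nonsusceptible vertices dominates a contact process with infection rate $\lambda\min_{i\ne0}w_i$ and recovery rate $\max_iq(i,0)$. If $\E D>1$ and $\E e^{cD}=\infty$ for every $c>0$, the contact process survives with positive probability at every infection rate \cite{HD}. Hence $\lambda_c=0$.

Conversely, use Sec.~\ref{sec:ext} without mute episodes or blocks, and put $L=0$. An attempt at $s$ now requires all $T_i$ to be idle at $s$, together with the last two conditions of a barrier. A path spanning $I_s$ would have to be at $v$ at time $s$, and the reset would stop it. Step 2 of Lemma~\ref{lem:rec} gives
\[
\E\tau\le Ck^N\prod_i(1+a\E\tau_i).
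\]
If $D$ has an exponential moment, choose $\epsilon>0$ so that $B'=C\,\E[(D+1)^N(1+\epsilon)^D]$ is finite. For $a\le\min(1,\epsilon/B')$, induction on the depth bounds the average of $\E\tau$ by $B'$. Hence $\lambda_c>0$.

\section{Conclusions}\label{sec:concl}

We have classified single-pathogen endemic models by the degree distributions for which their threshold vanishes. Table~\ref{tab} summarizes the outcome. The meanfield calculations of \cite{MK} place all of these models in one class, governed by $\langle k^2\rangle$. The stochastic processes form two classes, and neither is governed by $\langle k^2\rangle$. The class depends only on whether a silent state exists. It does not depend on the rates, or on whether the silent state precedes or follows the infectious period.

\begin{table}[ht]
\centering
\caption{Epidemic thresholds on supercritical random trees. The stochastic result for the contact process is due to \cite{HD,BNNS}.}\label{tab}
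\medskip
\small
\begin{tabular}{|l|c|c|c|}
\hline
tail of the degree & meanfield & no silent state & silent state\\
& & (contact process, & (two-stage contact process,\\
& & superspreader) & SIRS, SEIS, SEIRS)\\ \hline
$k^{-\gamma}$, $\gamma>3$ & positive & zero & zero\\ \hline
lognormal & positive & zero & zero\\ \hline
$\exp(-k^\beta)$, $0<\beta<1$ & positive & zero & positive\\ \hline
exponential or lighter & positive & positive & positive\\ \hline
\end{tabular}
\end{table}

The boundary arises from a competition between two exponents. With a silent state, the neighborhood of a hub of degree $k$ typically holds the infection for a time between $\exp(k^{\kappa_1})$ and $\exp(k^{\kappa_2})$. Section~\ref{sec:surv} shows that $\kappa_1$ can be taken positive for every $\lambda$. Section~\ref{sec:ext} shows that, under \eqref{eq:cond}, $\kappa_2$ can be taken arbitrarily small as $\lambda\to0$. Such hubs are at a distance of order $-\log\P(D\ge k)$ from each other, and crossing this distance takes a time exponential in it. Hubs therefore sustain each other at every infection rate precisely when this distance is $k^{o(1)}$ along a sequence of degrees. The reservoirs in our proof are very large for small $\lambda$, so the vanishing of the threshold need not be visible in networks of moderate size.

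Several questions remain. Theorem~\ref{thm:cm}(a) bounds the prevalence and the duration of a typical outbreak, but not the time until the last infection disappears from a fully infected finite network. We have not shown that survival is monotone in $\lambda$. Finally, our class excludes competing pathogens and neighbor-dependent disease progression, so the tuberculosis, mutation, double infection and cyclic models of \cite{MK} require separate analysis.

\end{document}
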